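\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=blue]{hyperref}

\title[A short proof of the Powell--Vespa theorem]{A short proof of the Powell--Vespa theorem for functors on non-empty finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\op}{^{\mathrm{op}}}
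\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\sgn}{\mathrm{sgn}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Powell and Vespa determined $\Hom$ and $\Ext^1$ between the tensor powers of the augmentation ideal functor on non-empty finite sets, over any commutative ring. We give a short, self-contained proof of their theorem. It rests on one explicit formula, which extends a natural transformation by adjoining a point to each set.

The same argument computes the $\Ext$ groups in every degree, together with the action of the symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the category $\f$ of functors from non-empty finite sets, with arbitrary maps, to modules over a commutative ring $\kk$. Such functors are the coefficients for higher Hochschild homology of unpointed spaces (see the introduction of \cite{PV}).

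Let $P$ be the functor $X \mapsto \kk[X]$, and let $I \subset P$ be the kernel of the augmentation $\kk[X] \to \kk$; in \cite{PV} it is written $\overline{\kk[-]}$. For $a,b \in \nat$, put
\begin{equation}
\label{eqn:rk}
\chi(b,a) := \sum_{t=0}^{b} (-1)^t \binom{b}{t} \, |\Surj(\mathbf{b-t},\mathbf{a})|,
\qquad
\Rk(b,a) :=
\begin{cases}
\chi(b,a) - (-1)^{b-a} & b>a \\
a! & b=a \\
0 & b<a,
\end{cases}
\end{equation}
where $\mathbf{m} = \{1,\ldots,m\}$ and $\Surj$ denotes the set of surjections. We prove:

\begin{THM}[Theorem \ref{thm:main}]
\label{THM:main}
Let $a,b \in \nat$. The $\kk$-module $\Hom_\f(I^{\otimes a}, I^{\otimes b})$ is free of rank $\Rk(b,a)$ and, for $n \geq 1$,
\[
\Ext^n_\f(I^{\otimes a}, I^{\otimes b}) \cong
\begin{cases}
\kk & b = a+n \\
0 & \text{otherwise.}
\end{cases}
\]
\end{THM}

The assertions on $\Hom$ and $\Ext^1$ form the main theorem of Powell and Vespa \cite[Theorem 1]{PV}, who deferred the case $n>1$. That case sharpens their conclusion that $I^{\otimes a}$ is not projective:

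\begin{COR}[Corollary \ref{cor:pd}]
Every $I^{\otimes a}$ has infinite projective dimension in $\f$.
\end{COR}

For \emph{pointed} sets, the analogous functors are projective and the morphisms between them have a basis of surjections, by Pirashvili's theorem \cite{Pir}. The proof in \cite{PV} descends from the pointed case by the Barr--Beck theorem. It compares the cosimplicial objects attached to two comonads, passes to a Koszul complex using permutohedra and a spectral sequence, and computes the cohomology of that complex by a double induction. Powell later gave two other derivations of the result on $\Hom$ \cite{Pow1,Pow2}. Both assume that $\kk$ is a field of characteristic zero and use the structure of the simple functors.

The proof below uses none of these tools and places no restriction on $\kk$. Its prerequisites are Yoneda's lemma, the basic properties of $\Ext$, and the fact that subgroups of free abelian groups are free. The Koszul complex still appears, but the only instance whose cohomology we compute directly has a single non-zero term.

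The method also keeps track of the permutations of the tensor factors. In the next statement, the formula for $\Hom$ is \cite[Theorem 3]{PV}.

\begin{THM}[Proposition \ref{prop:equivariant}]
\label{THM:equivariant}
For $b>a \geq 0$, the group $\sym_a \times \sym_b\op$ acts on $\Ext^{b-a}_\f(I^{\otimes a}, I^{\otimes b})$ by $\sgn_a \otimes \sgn_b$ and, in the Grothendieck group,
\begin{multline}
\label{eqn:equivariant}
[\Hom_\f(I^{\otimes a}, I^{\otimes b})] + (-1)^{b-a} [\sgn_a \otimes \sgn_b]
\\
= \sum_{t=0}^{b-a} (-1)^t
\Big[ \big( \kk[\Surj(\mathbf{b-t},\mathbf{a})] \otimes \sgn_t \big)
\uparrow_{\sym_{b-t}\op \times \sym_t\op}^{\sym_b\op} \Big].
\end{multline}
\end{THM}

\bigskip
\noindent
{\bf Plan of the proof and of the paper.} For a finite set $S$, let $P_S$ be the functor $X \mapsto \kk[X^S]$.
\begin{enumerate}
\item
The functor $I^{\otimes (a+1)}$ is a syzygy of $I^{\otimes a}$. Hence, for $n \geq 1$, the module $\Ext^n_\f(I^{\otimes a},F)$ depends only on $F$ and on $a+n$ (Section \ref{sect:functors}).
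\item
Every morphism $I \otimes G \to P_S$ extends to $P \otimes G$ (Proposition \ref{prop:extension}). This is the key step. It shows both that $P_S$ is acyclic for $\Hom_\f(I^{\otimes a},-)$ and that $\Hom_\f(I^{\otimes a},P_S)$ is spanned by the surjections from $S$ to $\mathbf{a}$ (Section \ref{sect:extension}).
\item
The complex $(P \to \kk)^{\otimes b}$ is therefore an acyclic resolution of $I^{\otimes b}$. Applying $\Hom_\f(I^{\otimes a},-)$ to it gives the Koszul complex of \cite{PV} (Section \ref{sect:koszul}).
\item
For $a=0$, that complex is one copy of $\kk$, in degree $b$. By the first step, this determines $\Ext^n$ for all $a$ and all $n \geq 1$. The Euler characteristic then gives the rank of $\Hom$ (Section \ref{sect:homext}).
\end{enumerate}

Three of the intermediate statements are due to Powell \cite{Pow1}, over any commutative ring: the projectivity in Lemma \ref{lem:projective}, the basis in Proposition \ref{prop:basis}, and the resolution in Lemma \ref{lem:resolution}. All three are proved here. What we add is Proposition \ref{prop:extension}, for which we know no earlier source, and the resulting route to the theorem.

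\subsection{Notation}
\begin{itemize}
\item
$\kk$ is a non-zero commutative unital ring, and also denotes the constant functor with that value. Tensor products are over $\kk$ and are formed objectwise; $I^{\otimes 0} = \kk$.
\item
$\nat = \{0,1,2,\ldots\}$ and $\mathbf{0} = \emptyset$. The set $\mathbf{b-t}$ is $\{1, \ldots, b-t\}$.
\item
$\kk[Y]$ is the free module with basis $[y]$, $y \in Y$, and $X^S$ is the set of maps $S \to X$.
\item
$\sym_m$ is the symmetric group and $\sgn_m$ is its sign representation over $\kk$.
\item
$\Hom$ and $\Ext$ are taken in $\f$, an abelian category with enough projectives and injectives.
\end{itemize}

\section{Functors on non-empty finite sets}
\label{sect:functors}

This section fixes the basic functors and expresses $\Ext^n(I^{\otimes a},-)$ as a cokernel.

\begin{nota}
For a finite set $S$, possibly empty, $P_S \in \f$ is given by $P_S(X) = \kk[X^S]$. A map $f : S \to T$ induces $f^* : P_T \to P_S$, $[u] \mapsto [u \circ f]$.
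\end{nota}

We identify $P_S$ with the tensor product of copies of $P$ indexed by $S$. Thus $P_{\mathbf{a}} = P^{\otimes a}$ and $P_\emptyset = \kk$, and the restriction $P_S \to P_{S \setminus \{s\}}$ applies the augmentation $P \to \kk$ to the factor indexed by $s$. If $S \neq \emptyset$, Yoneda's lemma gives $\Hom(P_S,F) \cong F(S)$, so that $P_S$ is projective.

For each $x_0 \in X$, the linear map $[x] \mapsto [x]-[x_0]$ retracts $P(X)$ onto $I(X)$. The sequence $0 \to I \to P \to \kk \to 0$ therefore splits on each object, and so, for every $G \in \f$, there is an exact sequence
\begin{equation}
\label{eqn:ses}
0 \to I \otimes G \to P \otimes G \to G \to 0.
\end{equation}

\begin{lem}[{Cf. \cite[Section 3]{Pow1}}]
\label{lem:projective}
For $a \in \nat$, the functor $P \otimes I^{\otimes a}$ is a direct summand of $P_{\mathbf{a+1}}$, and hence is projective.
\end{lem}

\begin{proof}
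A natural retraction of the inclusion $P \otimes I^{\otimes a} \subset P^{\otimes (a+1)}$ is given by
\[
[x_0] \otimes [x_1] \otimes \cdots \otimes [x_a]
\mapsto
[x_0] \otimes ([x_1]-[x_0]) \otimes \cdots \otimes ([x_a]-[x_0]).
\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:shift}
For $F \in \f$, $a \in \nat$ and $n \geq 1$,
\[
\Ext^n(I^{\otimes a},F) \cong
\coker \Big( \Hom(P \otimes I^{\otimes (a+n-1)},F) \to \Hom(I \otimes I^{\otimes (a+n-1)},F) \Big),
\]
where the map is restriction. In particular, $\Ext^n(I^{\otimes a},F) \cong \Ext^{a+n}(\kk,F)$.
\end{prop}

\begin{proof}
Take $G = I^{\otimes a}$ in \eqref{eqn:ses}. The middle term is projective, by Lemma \ref{lem:projective}. The long exact sequence for $\Ext^*(-,F)$ therefore gives the case $n=1$, as well as isomorphisms $\Ext^{n+1}(I^{\otimes a},F) \cong \Ext^n(I^{\otimes (a+1)},F)$ for $n \geq 1$. The formula follows by induction on $n$. The last assertion holds because the cokernel involves $a$ and $n$ only through $a+n$.
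\end{proof}

\section{Morphisms to the functors \texorpdfstring{$P_S$}{P(S)}}
\label{sect:extension}

Here we prove the extension property and deduce $\Ext^*(I^{\otimes a},P_S)$ from it. Throughout, $S$ is a finite set, possibly empty.

\begin{nota}
Write $X_+ := X \amalg \{+\}$, with inclusion $\iota : X \to X_+$. A map $h : X \to Y$ extends to $h_+ : X_+ \to Y_+$ by $h_+(+) = +$. For $x \in X$, let $r_x : X_+ \to X$ be the map that fixes $X$ and sends $+$ to $x$.
\end{nota}

\begin{prop}
\label{prop:extension}
For any $G \in \f$, every morphism $\varphi : I \otimes G \to P_S$ extends to a morphism $P \otimes G \to P_S$.
\end{prop}

\begin{proof}
We first define a retraction $\rho_X : P_S(X_+) \to P_S(X)$ of $P_S(\iota)$ that is natural in $X$. If $S = \emptyset$, take the identity of $\kk$. Otherwise, fix $s \in S$ and, for $u : S \to X_+$, set
\[
\rho_X [u] :=
\begin{cases}
[r_{u(s)} \circ u] & u(s) \in X \\
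0 & u(s) = +.
\end{cases}
\]
This is a retraction because $r_x \circ \iota = \mathrm{id}_X$. It is natural because $h_+^{-1}(+) = \{+\}$ and $h \circ r_x = r_{h(x)} \circ h_+$ for every $h : X \to Y$.

Next, let $j_X : P(X) \to I(X_+)$ be the linear map $[x] \mapsto [x]-[+]$, which is also natural in $X$. It agrees with $I(\iota)$ on $I(X)$, since the coefficients of an element of $I(X)$ sum to zero. The natural maps
\[
\widetilde{\varphi}_X := \rho_X \circ \varphi_{X_+} \circ \big( j_X \otimes G(\iota) \big)
\]
define a morphism $\widetilde{\varphi} : P \otimes G \to P_S$. By naturality of $\varphi$, the restriction of $\widetilde{\varphi}_X$ to $(I \otimes G)(X)$ is
\[
\rho_X \circ \varphi_{X_+} \circ (I \otimes G)(\iota) = \rho_X \circ P_S(\iota) \circ \varphi_X = \varphi_X.
\qedhere
\]
\end{proof}

\begin{rem}
The retraction $\rho$ is the counterpart of a familiar fact about finite sets and injections: a free $\mathbf{FI}$-module is a direct summand of its shift \cite[Section 2]{CEFN}. The isomorphism $j_X$ appears in \cite[Section 5]{PV}.
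\end{rem}

\begin{cor}
\label{cor:acyclic}
For $a \in \nat$ and $n \geq 1$, one has $\Ext^n(I^{\otimes a},P_S) = 0$.
\end{cor}

\begin{proof}
For $F = P_S$, the restriction map in Proposition \ref{prop:shift} is surjective, by Proposition \ref{prop:extension}.
\end{proof}

For a map $f : S \to \mathbf{a}$, let $\overline{f} : I^{\otimes a} \to P_S$ be the restriction of $f^* : P^{\otimes a} \to P_S$.

\begin{prop}[{Cf. \cite[Theorem 1.3]{Pow1}}]
\label{prop:basis}
Let $a \in \nat$. The morphisms $\overline{f}$, for $f \in \Surj(S,\mathbf{a})$, form a basis of $\Hom(I^{\otimes a},P_S)$. If $f : S \to \mathbf{a}$ is not surjective, then $\overline{f} = 0$.
\end{prop}

\begin{proof}
Suppose that $a>0$. Applying Proposition \ref{prop:extension} to each tensor factor in turn, we can extend any morphism $I^{\otimes a} \to P_S$ to $P^{\otimes a}$. By Yoneda's lemma, the $f^*$ span $\Hom(P^{\otimes a},P_S)$, so the $\overline{f}$ span $\Hom(I^{\otimes a},P_S)$. If $f$ omits the value $i$, then $f^*$ factors through the augmentation on the $i$th factor, so $\overline{f} = 0$.

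For linear independence, consider
\[
w := ([1]-[+]) \otimes \cdots \otimes ([a]-[+]) \in I^{\otimes a}(\mathbf{a}_+) \subset P_{\mathbf{a}}(\mathbf{a}_+).
\]
This is $[\iota]$ plus a linear combination of maps that take the value $+$. Hence, for $f$ surjective, $\overline{f}(w)$ is $[\iota \circ f]$ plus a linear combination of maps that take the value $+$. The maps $\iota \circ f$ are distinct and avoid $+$, so these elements $\overline{f}(w)$ are linearly independent.

Now let $a=0$ and $\varphi : \kk \to P_S$. Put $\lambda := \varphi_{\mathbf{1}}(1) \in P_S(\mathbf{1}) = \kk$. Naturality for the maps $\mathbf{1} \to X$ gives $\varphi_X(1) = \lambda [c_x]$ for every $x \in X$, where $c_x : S \to X$ is constant at $x$. If $S = \emptyset$, this says that $\varphi = \lambda \cdot \mathrm{id}_\kk$. If $S \neq \emptyset$, taking $X = \mathbf{2}$ forces $\lambda = 0$, so $\varphi = 0$. Both cases agree with the statement.
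\end{proof}

\section{The Koszul complex of surjections}
\label{sect:koszul}

We now resolve $I^{\otimes b}$ by the functors $P_S$ and obtain an explicit complex that computes $\Ext^*(I^{\otimes a},I^{\otimes b})$.

View the augmentation $P \to \kk$ as a cochain complex in degrees $0$ and $1$, and let $K_b$ be its $b$th tensor power. Thus
\[
K_b^t = \bigoplus_{S \subseteq \mathbf{b},\ |S| = b-t} P_S.
\]
On $P_S$, the differential is the sum over $s \in S$ of the restrictions $P_S \to P_{S \setminus \{s\}}$, with signs $(-1)^{e(S,s)}$, where $e(S,s)$ is the number of elements of $\mathbf{b} \setminus S$ smaller than $s$.

\begin{lem}[{Cf. \cite[Section 3]{Pow1}}]
\label{lem:resolution}
The sequence $0 \to I^{\otimes b} \to K_b^0 \to K_b^1 \to \cdots \to K_b^b \to 0$ is exact.
\end{lem}

\begin{proof}
For each $X$, the complex $P(X) \to \kk$ is the direct sum of $I(X)$, in degree $0$, and the contractible complex $\kk \xrightarrow{\mathrm{id}} \kk$. So $K_b(X)$ is the direct sum of $I(X)^{\otimes b}$ and a contractible complex.
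\end{proof}

\begin{defn}
For $a,b \in \nat$, let $C_\kk(b,a)$ be the cochain complex $\Hom(I^{\otimes a},K_b)$.
\end{defn}

Proposition \ref{prop:basis} describes this complex completely:
\begin{equation}
\label{eqn:complex}
C_\kk(b,a)^t \cong \bigoplus_{S \subseteq \mathbf{b},\ |S| = b-t} \kk[\Surj(S,\mathbf{a})],
\qquad
d[f] = \sum_{s \in S} (-1)^{e(S,s)} \, [f|_{S \setminus \{s\}}],
\end{equation}
where non-surjective restrictions are read as $0$. This is the Koszul complex $\mathbb{C}(\mathbf{b},\mathbf{a})$ of \cite[Section 6]{PV}.

\begin{prop}
\label{prop:koszul}
For $a,b,n \in \nat$, there is an isomorphism $\Ext^n(I^{\otimes a},I^{\otimes b}) \cong H^n(C_\kk(b,a))$.
\end{prop}

\begin{proof}
Derived functors can be computed from acyclic resolutions \cite[Sections 2.4 and 2.5]{Wei}: if $0 \to F \to K^0 \to K^1 \to \cdots$ is exact and $\Ext^i(M,K^t) = 0$ for all $i \geq 1$ and all $t$, then there are natural isomorphisms $\Ext^n(M,F) \cong H^n(\Hom(M,K))$. By Lemma \ref{lem:resolution} and Corollary \ref{cor:acyclic}, this applies to $M = I^{\otimes a}$, $F = I^{\otimes b}$ and $K = K_b$.
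\end{proof}

\section{Computation of \texorpdfstring{$\Hom$ and $\Ext$}{Hom and Ext}}
\label{sect:homext}

The main theorem now follows. The two subsections after it are complements and play no part in its proof.

\begin{thm}
\label{thm:main}
For $a,b \in \nat$ and $n \geq 1$,
\[
\Hom(I^{\otimes a}, I^{\otimes b}) \cong \kk^{\oplus \Rk(b,a)},
\qquad
\Ext^n(I^{\otimes a}, I^{\otimes b}) \cong
\begin{cases}
\kk & b = a+n \\
0 & \text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
Propositions \ref{prop:shift} and \ref{prop:koszul} give, for $n \geq 1$,
\begin{equation}
\label{eqn:chain}
H^n(C_\kk(b,a)) \cong \Ext^n(I^{\otimes a},I^{\otimes b}) \cong \Ext^{a+n}(\kk,I^{\otimes b}) \cong H^{a+n}(C_\kk(b,0)).
\end{equation}
Only the empty set maps to $\mathbf{0}$. So, by \eqref{eqn:complex}, the complex $C_\kk(b,0)$ consists of one copy of $\kk$, in degree $b$. This proves the assertion on $\Ext^n$.

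It remains to determine $\Hom(I^{\otimes a},I^{\otimes b}) \cong H^0(C_\kk(b,a))$. By \eqref{eqn:complex}, we have $C_\kk(b,a) \cong \kk \otimes_\zed C$, where $C := C_\zed(b,a)$ is a bounded complex of free abelian groups of finite rank. All the groups $H^t(C)$ are free: for $t \geq 1$ this is \eqref{eqn:chain} over the ring $\zed$, and $H^0(C)$ is a subgroup of $C^0$. The groups of coboundaries $B^t \subseteq C^t$ are free as well. Hence there are splittings
\begin{equation}
\label{eqn:split}
C^t \cong B^t \oplus H^t(C) \oplus B^{t+1},
\end{equation}
which exhibit $C$ as the direct sum of its cohomology, with zero differential, and a contractible complex. It follows that $H^0(C_\kk(b,a)) \cong \kk \otimes_\zed H^0(C)$ is free, of the same rank as $H^0(C)$.

The Euler characteristic of $C$ is $\chi(b,a)$, by \eqref{eqn:complex}. If $b>a$, the cohomology in positive degrees contributes $(-1)^{b-a}$, so $H^0(C)$ has rank $\chi(b,a) - (-1)^{b-a}$. If $b \leq a$, there is no such contribution and the rank is $\chi(b,a)$, which is $a!$ for $b=a$ and $0$ for $b<a$. In each case this is $\Rk(b,a)$.
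\end{proof}

\begin{cor}
\label{cor:pd}
For $a \in \nat$, the functor $I^{\otimes a}$ has infinite projective dimension. For $a>0$, it is not injective.
\end{cor}

\begin{proof}
The modules $\Ext^n(I^{\otimes a},I^{\otimes (a+n)})$, for $n \geq 1$, and $\Ext^1(I^{\otimes (a-1)},I^{\otimes a})$, for $a>0$, are non-zero.
\end{proof}

\subsection{The function \texorpdfstring{$\Rk$}{Rk}}

In \cite[Section 6.3]{PV}, the rank is given both by the formula \eqref{eqn:rk} and by a recursion. For completeness, we derive the latter.

\begin{prop}
The function $\Rk$ is determined by its values for $b \leq a$, given in \eqref{eqn:rk}, and by the identities
\begin{align*}
\Rk(b,a) &= 0 && \text{for $a \in \{0,1\}$ and $b>a$,} \\
\Rk(a+1,a) &= \tfrac{1}{2}(a-2)\,(a+1)! + 1 && \text{for $a>1$,} \\
\Rk(b,a) &= a \Rk(b-1,a-1) + (a-1) \Rk(b-1,a) && \text{for $b-1>a>1$.}
\end{align*}
\end{prop}

\begin{proof}
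Surjections onto $\mathbf{a}$ have exponential generating function $(e^z-1)^a$, so
\[
g_a(z) := \sum_{b \geq 0} \chi(b,a) \frac{z^b}{b!} = e^{-z}(e^z-1)^a.
\]
The first identity follows from $g_0 = e^{-z}$ and $g_1 = 1-e^{-z}$. The second follows from $\chi(a+1,a) = \binom{a+1}{2} a! - (a+1)\, a!$. Finally, $g_a' = a g_{a-1} + (a-1) g_a$, so $\chi$ satisfies the recursion in the third line; so does $(-1)^{b-a}$, and hence so does their difference. The identities determine $\Rk$ by induction on $b$.
\end{proof}

\subsection{The action of the symmetric groups}

We work in the Grothendieck group of $\kk[\sym_a \times \sym_b\op]$-modules that are free of finite rank over $\kk$.

\begin{prop}
\label{prop:equivariant}
For $b>a \geq 0$, there is an equivariant isomorphism $\Ext^{b-a}(I^{\otimes a},I^{\otimes b}) \cong \sgn_a \otimes \sgn_b$, and the equality \eqref{eqn:equivariant} holds.
\end{prop}

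\begin{proof}
For $m \geq 2$, let $\tau$ exchange the first two factors of $I^{\otimes m}$. The morphism $P \otimes P \to I \otimes I$ given by
\[
[x] \otimes [y] \mapsto -([x]-[y])^{\otimes 2} = [x] \otimes [y] + [y] \otimes [x] - [x] \otimes [x] - [y] \otimes [y]
\]
restricts to $1+\tau$ on $I \otimes I$, since each of the last two terms factors through an augmentation. Hence the endomorphism $1+\tau$ of $I^{\otimes m}$ factors through $P \otimes I^{\otimes (m-1)}$. By Lemma \ref{lem:projective} and Corollary \ref{cor:acyclic}, both $\Ext^{b-a}(-,I^{\otimes b})$ and $\Ext^{b-a}(I^{\otimes a},-)$ vanish on this functor. So $\tau$, and therefore every transposition, acts by $-1$ in either variable of $\Ext^{b-a}(I^{\otimes a},I^{\otimes b}) \cong \kk$.

The group $\sym_b$ acts on the complex $K_b$ by permuting the tensor factors, with the usual signs, and this extends its action on $I^{\otimes b}$. By naturality, the isomorphisms of Proposition \ref{prop:koszul} are then equivariant. The summands of $K_b^t$ are permuted transitively, and the stabilizer $\sym_{b-t} \times \sym_t$ of the summand indexed by $\mathbf{b-t}$ acts on it as $P_{\mathbf{b-t}} \otimes \sgn_t$. Thus the right hand side of \eqref{eqn:equivariant} is the alternating sum of the terms of $C_\kk(b,a)$, while the left hand side is the alternating sum of its cohomology modules. The cocycles and coboundaries are free of finite rank over $\kk$, by \eqref{eqn:split}, so the two sums agree.
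\end{proof}

\end{document}
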